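# LIMITING POLARIZATION OF BREMSSTRAHLUNG AT ARBITRARY ANGULAR SELECTION AND MOMENTUM TRANSFER

Claude

*Autonomous unpublished manuscript*

The highest linear polarization of bremsstrahlung from an ultra-relativistic electron in a thin target is found as a function of the retained fraction $\eta$ of photons. The optimization covers all collimator shapes, all cuts on the recoil and all distributions of the momentum transfer $q$, with no assumption $q\ll m$. The bound is obtained in elementary functions for every photon energy and is shown to be sharp. At $\eta=1$ it reduces to the known dipole limit of 50% for soft photons, which thus holds at any $q$. In the soft region two thirds of the photons can be retained at 89.8% polarization, and 78% of them at 80.5%, by apertures bounded by hyperbolas. A centrally-symmetric scatterer with unobserved recoil cannot give 90% polarization to more than about a quarter of its photons.

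## 1. INTRODUCTION

The polarization of bremsstrahlung varies across the radiation cone. A collimator can therefore raise the polarization of the beam, but only by discarding photons. For preparation of a polarized beam one needs to know how many photons must be lost to reach a given polarization, and which target and aperture lose the fewest.

The polarized cross-section has long been known [1, 2], as has its factorization at high energy [3]. Its geometry was analyzed by Bondarenco [4] in the dipole approximation $q\ll m$. He found that polarization is directed along circles through two knot points, that it does not exceed 50% without angular selection, and that it reaches 100% at special angles. In the sequel [5] (the arXiv version is meant here) the circles were explained by stereographic projection, and the dipole theory was extended to media of arbitrary anisotropy, with applications to collimation. Fomin, Fomin and Shul'ga [6] pointed out that the non-dipole regime in a thin target also offers high polarization. For a laser-driven source, the retained fraction and the polarization have recently been simulated for a particular family of apertures [7].

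The two statements of [4] concern the extreme cases. In one all photons are kept, and in the other the special angles carry a vanishing part of the flux. I am not aware of an earlier bound for the cases in between. Nor is it evident that the dipole regime is the best one, since at $q\gg m$ nearly all photons have the largest possible local polarization.

The present paper solves this problem for thin targets. In Sec. 2 a change of angular variables is found in which the whole dependence of the polarization distribution on $q$ resides in one monotonic weight. In Sec. 3 it is used to prove the bound (17), to evaluate it, and to construct the optimal apertures. These are the new results. No priority is claimed for the cross-section of Sec. 2.1, which is rederived for completeness, or for its integral over all angles.

## 2. CALCULATION OF THE POLARIZATION DISTRIBUTION AT ARBITRARY MOMENTUM TRANSFER

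An electron of energy $E=\gamma m$ receives transverse momentum $\mathbf q$ and emits a photon of energy $\omega$ at a small angle $\boldsymbol\theta$ to its initial direction. We denote

$$
E'=E-\omega,\quad x=\frac{\omega}{E},\quad \kappa=\frac{x^2}{2(1-x)},\quad \mathbf u=\gamma\boldsymbol\theta,\quad \mathbf Q=\frac{\mathbf q}{m},\quad \mathbf u'=\mathbf u-\mathbf Q .
$$

It is assumed that $E,E'\gg m,q$ and that the scatterer is much shorter than the radiation formation length. To lowest order in the coupling to the emitted photon, the amplitude is then a product of the exact spin-independent elastic amplitude and the tree-level radiation matrix element [3, 5]:

$$
d\sigma_{rad}=d\sigma_{scat}(\mathbf Q)\,\frac{4\pi\alpha}{4EE'}\,|M_{rad}|^2\frac{d^3k}{(2\pi)^3\,2\omega}. \tag{1}
$$

All that follows is exact within this approximation. The distribution $d\sigma_{scat}\ge0$ is arbitrary, provided the photon yield at the given $x$ is finite and nonzero. The spin of the final electron is not observed.

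### 2.1. The radiation amplitude.

Direct the third axis along the photon. The transverse momentum of the electron is $-m\mathbf u$ before the scattering and $-m\mathbf u'$ after it. For a real transverse polarization vector $\mathbf e$, the emission vertex between two-component spinors is

$$
\sqrt{EE'}\,\{\mathbf e\cdot(\mathbf v+\mathbf v')+i\boldsymbol\sigma\cdot[\mathbf e\times(\mathbf v-\mathbf v')]\},
$$

where $\mathbf v,\mathbf v'$ are the values of $\mathbf p/(p_0+m)$ on the two sides of the vertex. For emission before the scattering, $\mathbf v\simeq(-m\mathbf u/E,\,1-m/E)$, and $\mathbf v'$ is the same with $E'$ in place of $E$. The vertex becomes

$$
-\frac{m}{\sqrt{EE'}}\{(E+E')\,\mathbf U\cdot\mathbf e+i\omega\,\boldsymbol\sigma\cdot[\mathbf U\times\mathbf e]\},\qquad \mathbf U=(\mathbf u,1).
$$

For emission after the scattering, $\mathbf u$ is replaced by $\mathbf u'$. The scattering vertex and the propagator supply in the two cases the factors

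$$
-\frac{2E'}{2pk}=-\frac{2EE'}{\omega m^2(1+u^2)},\qquad \frac{2E}{2p'k}=\frac{2EE'}{\omega m^2(1+u'^2)} ,
$$

the non-pole part of the propagator being suppressed by inverse powers of the energy. Up to a sign,

$$
M_{rad}=\frac{2\sqrt{EE'}}{\omega m}\{(E+E')\,\mathbf C\cdot\mathbf e+i\omega\,\boldsymbol\sigma\cdot[\mathbf C\times\mathbf e]\},\qquad
\mathbf C=\frac{(\mathbf u,1)}{1+u^2}-\frac{(\mathbf u',1)}{1+u'^2}. \tag{2}
$$

Since $\mathbf C$ is real, $M_{rad}^\dagger M_{rad}$ is a multiple of the unit matrix. Linear polarization is therefore independent of the initial electron spin. Substitution into (1) gives

$$
d\sigma_{rad}=d\sigma_{scat}\,\frac{\alpha}{\pi^2}(1-x)\frac{dx}{x}\,d^2u\left\{(\mathbf C\cdot\mathbf e)^2+\frac{\kappa}{2}\,\mathbf C^2\right\}. \tag{3}
$$

At $Q\to0$ this is the dipole formula of [4, 5].

Let $\mathbf n=\mathbf C/|\mathbf C|$ and $(n_1,n_2)=r(\cos\psi,\sin\psi)$, with the first axis along $\mathbf Q$. The sum and the difference of the braces in (3) for polarizations at azimuths $\varphi$ and $\varphi+\pi/2$ are

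$$
I=\mathbf C^2(r^2+\kappa),\qquad S_\varphi=\mathbf C^2r^2\cos2(\psi-\varphi). \tag{4}
$$

In particular, $|S_\varphi|\le I/(1+\kappa)$.

### 2.2. Separation of the dependence on the momentum transfer.

Put

$$
b=Q/2,\qquad \mathbf w=\mathbf u-\mathbf Q/2,\qquad h=\sqrt{1+w_2^2},\qquad R^2=h^2+b^2 .
$$

The denominators in (2) equal $R^2+w_1^2\pm2bw_1$, and their product is

$$
D=(R^2-w_1^2)^2+4h^2w_1^2 .
$$

Reduction to the common denominator gives

$$
\mathbf C=\frac QD\,\bigl(R^2-w_1^2,\ -2w_1w_2,\ -2w_1\bigr),\qquad \mathbf C^2=\frac{Q^2}{D}. \tag{5}
$$

Introduce variables $0<\vartheta<\pi$ and $-1<c<1$ by

$$
\cot\vartheta=\xi=\frac{R^2-w_1^2}{2hw_1},\qquad c=-\frac{w_2}{h}. \tag{6}
$$

The first of these is a substitution of the Cauchy–Schlömilch type [8]. Then $D=4h^2w_1^2(1+\xi^2)$ and

$$
(n_1,n_2)=\pm(\cos\vartheta,\ c\sin\vartheta).
$$

At fixed $w_2$ we have $|d\xi/dw_1|=(R^2+w_1^2)/(2hw_1^2)$, so that

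$$
\frac{|dw_1|}{D}=\frac{|d\vartheta|}{2h\,(R^2+w_1^2)} .
$$

Each $\xi$ has two preimages, $w_1$ and $-R^2/w_1$. Their contributions combine through the identity

$$
\frac1{R^2+w_1^2}+\frac1{R^2+R^4/w_1^2}=\frac1{R^2},
$$

and the dependence of the weight on $\vartheta$ disappears. Further, $|dw_2|=h^3|dc|$ and $h^{-2}=1-c^2$, whence

$$
\frac{h^2}{R^2}=\frac1{(1+b^2)(1-\beta^2c^2)},\qquad \beta^2=\frac{Q^2}{4+Q^2}.
$$

Thus, for any bounded function with $\Phi(-n_1,-n_2)=\Phi(n_1,n_2)$,

$$
\int d^2u\;\mathbf C^2\,\Phi(n_1,n_2)=2\beta^2\int_0^\pi d\vartheta\int_{-1}^1\frac{dc}{1-\beta^2c^2}\,\Phi(\cos\vartheta,\,c\sin\vartheta). \tag{7}
$$

The angle $\vartheta$ is distributed uniformly at every $Q$. An increase of the momentum transfer only shifts weight towards larger $|c|$.

As $dn_1dn_2=\sin^2\vartheta\,d\vartheta\,dc$, the same measure on the disk $r<1$ reads

$$
\frac{d\vartheta\,dc}{1-\beta^2c^2}=\frac{r\,dr\,d\psi}{1-r^2+(1-\beta^2)\,r^2\sin^2\psi}. \tag{8}
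$$

Denote by $\langle\dots\rangle_\beta$ the average over $0<c<1$ with the normalized weight proportional to $(1-\beta^2c^2)^{-1}$. From (4) and (7),

$$
N(Q)\equiv\int I\,d^2u=2\pi\beta\,\operatorname{artanh}\beta\;(1+\mu+2\kappa),\qquad
\frac{1}{N}\int S_0\,d^2u=\frac{1-\mu}{1+\mu+2\kappa}, \tag{9}
$$

where

$$
\mu=\langle c^2\rangle_\beta=\frac1{\beta^2}-\frac1{\beta\operatorname{artanh}\beta}
$$

tends to $1/3$ at $Q\to0$ and to $1$ at $Q\to\infty$.

## 3. APPLICATION TO BEAMS WITH ARBITRARY SELECTION OF PHOTONS

Fix $x$ and describe the selection by a transmission probability $0\le T(\mathbf u,\mathbf Q)\le1$. Its dependence on $\mathbf u$ allows for any collimator, and its dependence on $\mathbf Q$ for any coincidence with the recoil. The retained fraction and the polarization along a chosen axis are

$$
\eta=\frac{\int d\sigma_{scat}\int d^2u\,T\,I}{\int d\sigma_{scat}\,N},\qquad
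P=\frac{\int d\sigma_{scat}\int d^2u\,T\,S_\varphi}{\int d\sigma_{scat}\int d^2u\,T\,I}. \tag{10}
$$

Here $\varphi=\varphi(\mathbf Q)$ is the angle between that axis and $\mathbf Q$. The degree of linear polarization is the maximum of $P$ over fixed axes. We allow $\varphi(\mathbf Q)$ to be arbitrary, so the axis may even be reassigned according to the measured recoil.

As in the Neyman–Pearson lemma [9], introduce a threshold $\lambda$, with $|\lambda|\le1/(1+\kappa)$, and use the pointwise inequality

$$
T\,(S_\varphi-\lambda I)\le(S_\varphi-\lambda I)_+ ,\qquad y_+\equiv\max(y,0). \tag{11}
$$

The integral of its right-hand side, divided by $N$, must be maximized over $\varphi$ and $Q$.

*Dependence on the axis.* Apply (7) in the form (8). At fixed $r$ the integrand is the product of

$$
\bigl[r^2\cos2(\psi-\varphi)-\lambda(r^2+\kappa)\bigr]_+\quad\text{and}\quad\bigl[1-r^2+(1-\beta^2)r^2\sin^2\psi\bigr]^{-1}.
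$$

Both are nonnegative functions on the circle $\psi$ mod $\pi$. The sets on which they exceed given levels are arcs centered at $\varphi$ and at $0$, respectively. The integral of the product equals the length of overlap of these arcs, integrated over both levels. Two arcs of given lengths overlap most when they are concentric (the standard rearrangement argument [10]). Hence

$$
\int(S_\varphi-\lambda I)_+\,d^2u\le\int(S_0-\lambda I)_+\,d^2u\equiv N(Q)\,F_Q(\lambda). \tag{12}
$$

*Dependence on the momentum transfer.* Since $S_0=\mathbf C^2(n_1^2-n_2^2)$, formula (7) gives

$$
F_Q(\lambda)=\frac4\pi\,\frac{\langle g\rangle_\beta}{1+2\kappa+\langle c^2\rangle_\beta}, \tag{13}
$$

$$
g(c)=\int_0^{\pi/2}\!d\vartheta\,\Bigl(a-\bigl[1-\lambda+(1+\lambda)c^2\bigr]\sin^2\vartheta\Bigr)_+,\qquad a=1-\lambda(1+\kappa). \tag{14}
$$

We define $F_0$ by (13) at $\beta=0$. The function $g$ does not depend on $Q$, and it is non-increasing in $c$ because $1+\lambda\ge0$.

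For any bounded $f(c)$, differentiation of the normalized weight yields

$$
\frac{d\langle f\rangle_\beta}{d\beta^2}=\frac12\Bigl\langle\!\Bigl\langle[f(c)-f(c')]\,[j(c)-j(c')]\Bigr\rangle\!\Bigr\rangle_\beta,\qquad j(c)=\frac{c^2}{1-\beta^2c^2},
$$

with $c$ and $c'$ averaged independently. The function $j$ is increasing. So with the growth of $Q$ the numerator of (13) does not increase, while the denominator strictly increases. For $\lambda<1/(1+\kappa)$ the numerator is positive, and $F_Q(\lambda)$ strictly decreases with $Q$.

In addition, the unnormalized weight lies between $1$ and $(1-\beta^2)^{-1}=1+Q^2/4$, and its normalization cancels in (13). Altogether,

$$
\frac{F_0(\lambda)}{1+Q^2/4}\le F_Q(\lambda)\le F_0(\lambda). \tag{15}
$$

*The bound.* Integrate (11) over $\mathbf u$ and $d\sigma_{scat}$, and use (12) and (15):

$$
\eta\,(P-\lambda)\le F_0(\lambda). \tag{16}
$$

Therefore, for every thin target and every selection,

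$$
\boxed{\,P\le P_{\max}(\eta,x)=\min_{|\lambda|\le1/(1+\kappa)}\left[\lambda+\frac{F_0(\lambda)}{\eta}\right].} \tag{17}
$$

Multiplied by the total yield, (16) is linear in the photon numbers. It thus survives any incoherent addition of sources. In particular, (17) holds for a divergent electron beam and for a sequence of scatterers radiating independently.

*Sharpness.* Let the target transfer one definite momentum $\mathbf Q$, as a short magnet does. Set $T=1$ where $S_0>\lambda I$ and $T=0$ elsewhere. Then (11) at $\varphi=0$ is an equality.

The zero set of the expression in parentheses in (14) has zero area in the $(\vartheta,c)$ plane. Hence $\eta$ falls continuously from 1 to 0 as $\lambda$ runs through its interval, and every $\eta$ is obtained. The best polarization at the given $Q$ is consequently

$$
P_Q(\eta,x)=\min_\lambda\,[\lambda+F_Q(\lambda)/\eta].
$$

It strictly decreases with $Q$ at every $0<\eta\le1$. By (15) it tends to $P_{\max}$ as $Q\to0$, so (17) cannot be improved. More precisely, for $(1+Q^2/4)\eta\le1$ and $Q>0$,

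$$
P_{\max}\bigl((1+Q^2/4)\eta,\,x\bigr)\le P_Q(\eta,x)<P_{\max}(\eta,x). \tag{18}
$$

At a prescribed polarization, a finite momentum transfer costs at most a factor $1+Q^2/4$ in the retained fraction.

### 3.1. Planar scattering: the optimal aperture and the explicit bound.

At $Q\to0$, by (5), the optimal aperture $S_0>\lambda I$ is

$$
(1-\lambda)(1-u_1^2+u_2^2)^2-4(1+\lambda)\,u_1^2u_2^2>\lambda\kappa\,(1+u^2)^2 . \tag{19}
$$

It depends neither on the magnitude nor on the sign of $\mathbf Q$. A fixed mask behind a planar dipole scatterer thus realizes the limit, with no detection of the recoil.

To evaluate $F_0$, write

$$
F_0=\frac{6\,G}{\pi(2+3\kappa)},\qquad G=\int_0^1g\,dc,\qquad \lambda=\frac{\cos2\vartheta_0}{1+\kappa},\quad 0\le\vartheta_0\le\frac\pi2, \tag{20}
$$

and put $s=\sin\vartheta_0$, $t=\cos\vartheta_0$, so that $a=2s^2$.

For $\vartheta<\vartheta_0$ the integrand in (14) is positive for all $c$. For $\vartheta>\vartheta_0$ it is positive when $\rho^2>0$ and $c<\rho/(\sqrt{1+\lambda}\,\sin\vartheta)$, where

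$$
\rho^2=(1-\lambda)y^2-\lambda\kappa,\qquad y=\cos\vartheta .
$$

Integration over $c$ gives

$$
G=a\vartheta_0-\frac{2-\lambda}{3}\,(\vartheta_0-st)+\frac{2K}{3\sqrt{1+\lambda}},\qquad K=\int_{y_0}^{t}\frac{\rho^3\,dy}{1-y^2}. \tag{21}
$$

Here $y_0=0$ for $\lambda\le0$, and $y_0=\sqrt{\lambda\kappa/(1-\lambda)}$ for $\lambda>0$. We use

$$
\frac{\rho^3}{1-y^2}=\frac{a^2}{(1-y^2)\rho}-\frac{a(1-\lambda)}{\rho}-(1-\lambda)\rho,\qquad
\int\rho\,dy=\frac{y\rho}{2}-\frac{\lambda\kappa}{2}\int\frac{dy}{\rho},
$$

together with the primitives vanishing at $y_0$,

$$
\int\frac{\sqrt a\,dy}{(1-y^2)\rho}=\ln\frac{\rho+\sqrt a\,y}{\sqrt{|\lambda\kappa|(1-y^2)}},\qquad
\int\frac{\sqrt{1-\lambda}\,dy}{\rho}=\ln\frac{\rho+\sqrt{1-\lambda}\,y}{\sqrt{|\lambda\kappa|}} .
$$

At the upper limit $\rho=s\sqrt{1+\lambda}$, and so

$$
K=a^{3/2}\ln\frac{\sqrt{1+\lambda}+\sqrt2\,t}{\sqrt{|\lambda\kappa|}}
-\sqrt{1-\lambda}\Bigl(a-\frac{\lambda\kappa}2\Bigr)\ln\frac{s\sqrt{1+\lambda}+t\sqrt{1-\lambda}}{\sqrt{|\lambda\kappa|}}
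-\frac{1-\lambda}{2}\sqrt{1+\lambda}\;st . \tag{22}
$$

At $\lambda\kappa\to0$ the divergent logarithms cancel. Formulas (20)–(22) give the limiting curve for every $x$, in the parametric form

$$
\eta=-F_0'(\lambda),\qquad P_{\max}=\lambda+F_0(\lambda)/\eta .
$$

Three cases deserve separate mention.

*No selection.* At $\lambda=-1/(1+\kappa)$ one has $K=0$, $G=\pi(4+\lambda)/6$ and

$$
P_{\max}(1,x)=\frac1{2+3\kappa}=\frac{1-x}{\frac32x^2+2(1-x)},
$$

in agreement with (9) at $\mu=1/3$. This is the dipole value found in [4]. It is the end point of the bound (17), valid for all momentum transfers.

*Largest polarized flux.* At $\lambda=0$, inequality (16) gives the sharp estimate

$$
\eta P\le\frac{\pi+2+4\ln2}{2\pi\,(2+3\kappa)}\approx\frac{1.26}{2+3\kappa}. \tag{23}
$$

The corresponding aperture, $|1-u_1^2+u_2^2|>2|u_1u_2|$, is the same at all photon energies.

*Soft photons.* At $x\to0$ the aperture (19) becomes

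$$
2|u_1u_2|<\tan\vartheta_0\;|1-u_1^2+u_2^2| . \tag{24}
$$

It is bounded by two rectangular hyperbolas passing through the knots $\mathbf u=(\pm1,0)$. In the variables (6) it is the region $|c\tan\vartheta|<\tau$, where $\tau=\tan\vartheta_0$. Integrating $\cos^2\vartheta\pm c^2\sin^2\vartheta$ over this region, we find

$$
\eta=\frac1\pi\Bigl[2\vartheta_0+\tfrac12\sin2\vartheta_0+(3\tau+\tau^3)\Lambda\Bigr],\qquad
\eta P_{\max}=\frac1\pi\Bigl[\vartheta_0+\sin2\vartheta_0+(3\tau-\tau^3)\Lambda\Bigr], \tag{25}
$$

with

$$
\Lambda=\int_{\vartheta_0}^{\pi/2}\frac{\cos^3\vartheta}{\sin\vartheta}\,d\vartheta=-\ln\sin\vartheta_0-\tfrac12\cos^2\vartheta_0 .
$$

Some values of (25) are listed below.

| $\vartheta_0$ | 15° | 30° | 45° | 60° | 90° |
|---|---|---|---|---|---|
| $\eta$ | 0.478 | 0.666 | 0.782 | 0.867 | 1 |
| $P_{\max}$ | 0.969 | 0.898 | 0.805 | 0.703 | 0.500 |

Removal of only 22% of the photons raises the polarization from 50% to above 80%.

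### 3.2. Comparison with a centrally-symmetric scatterer.

Let $d\sigma_{scat}$ be azimuthally symmetric and the recoil unobserved. After integration over $\mathbf Q$ the intensity depends only on $u$. On each ring $u=\mathrm{const}$, the polarization along a fixed axis varies as the cosine of twice the azimuth of $\mathbf u$, counted from a suitable origin. Its amplitude is at most $1/(1+\kappa)$.

If a fraction $f$ of the ring is accepted, the azimuthal mean of $T$ times this cosine is at most $\sin(\pi f)/\pi$. That value is reached on two opposite arcs. Averaging over the rings with their intensities and using concavity of the sine on $[0,\pi]$, we get

$$
P\le\frac1{1+\kappa}\,\frac{\sin\pi\eta}{\pi\eta}. \tag{26}
$$

Thus $P\ge0.9$ requires $\eta<0.251$, whereas (25) allows $\eta\approx0.66$.

Estimate (26) is correct to within a factor of two in $\eta$. To see this, take transfers of a fixed modulus $Q\to\infty$, keeping $q\ll E'$. This is the strongly non-dipole regime, whose high polarization was noted in [6]. In the ring $\ln Q<u<Q/\ln Q$, formula (2) gives $\mathbf C=(\mathbf u,0)/u^2$ with relative error $O(1/\ln Q)$. The ring contributes asymptotically $2\pi(1+\kappa)\ln Q$ to $N$, which by (9) is half of the total. Two opposite sectors of it then yield

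$$
P\to\frac1{1+\kappa}\,\frac{\sin2\pi\eta}{2\pi\eta},\qquad \eta\le\frac12 .
$$

In the dipole regime, recommended for amorphous targets in [4], the restriction is stronger. With $v=u^2$, azimuthal averaging of (4) gives, apart from the factor $Q^2$, the intensity and the amplitude of the Stokes parameter

$$
\bar I=\frac{1+v^2}{(1+v)^4}+\frac{\kappa}{(1+v)^2},\qquad \max|\bar S|=\frac{2v}{(1+v)^4}.
$$

For $P\ge0$ the Cauchy–Schwarz inequality gives $(\int T\bar S)^2\le\int T\bar I\cdot\int\bar S_+^2/\bar I$. The azimuthal mean of the squared positive part of the cosine is $1/4$, and $\int\bar I\,dv=2/3+\kappa$. Dropping $\kappa$ only weakens the estimate, so for any aperture and any $x$

$$
\eta P^2\le\frac32\int_0^\infty\frac{v^2\,dv}{(1+v)^4(1+v^2)}=\frac{3\pi-8}{16}\approx0.089 . \tag{27}
$$

The product $\eta P^2$ determines the statistical accuracy of an asymmetry measurement per radiated photon. For soft photons, the planar scatterer with aperture (24) at $\vartheta_0=30^\circ$ gives $\eta P^2=0.537$, six times the bound (27).

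## 4. SUMMARY

The distribution of bremsstrahlung photons over polarization states has been reduced, at arbitrary momentum transfer, to the product form (7). From it follows the sharp bound (17), (20)–(22) on linear polarization at a given retained fraction. The bound holds for all photon energies, all thin targets, and all selections in photon angle and recoil. The 50% and 100% values of [4] are the two end points of this curve at $x\to0$.

The best attainable polarization strictly decreases with the momentum transfer at every $\eta$. Neither non-dipole scattering nor detection of the recoil can therefore surpass a planar dipole scatterer followed by the fixed mask (19). For soft photons this arrangement exceeds any collimated dipole source on an amorphous target at least sixfold in $\eta P^2$. The comparison is per radiated photon, and absolute fluxes depend also on the strength of the scatterer.

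The result does not extend to radiators with interference along the electron path. These include crystals at a coherent peak, where the photon energy fixes the emission angle, and thick targets in the Landau–Pomeranchuk–Migdal regime. Within the narrower class of centrally-symmetric scatterers, the optimum has been determined only to within a factor of two in $\eta$.
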